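# A direct comparison of G-displays and local shtukas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bartling's comparison theorem says that, for $p\ge3$, the generic fibre of the Bültel–Pappas moduli problem has the same diamond as the local Shimura variety of hyperspecial level. We give a short proof by successive approximation of matrices. It uses no crystalline or prismatic theory, works for every $p$, and also compares the integral models.

## 1. Statement and background

Let $p$ be any prime and $O=W(\overline{\mathbb F}_p)$, with Frobenius $\sigma$. Let $G\subset \mathrm{GL}_n$ be a closed reductive subgroup scheme over $\mathbb Z_p$, with Lie algebra $\mathfrak g$. Let $\mu$ be a minuscule cocharacter of $G_O$ and put $\nu=\sigma(\mu)$. Write $P$ for the parabolic subgroup with $\mu$-weights $\ge0$, $P^-$ for its opposite, and $N\cong\mathbb G_a^\delta$ for the unipotent radical of $P^-$. Conjugation by $\mu(a)$ acts on $N$ as $a^{-1}$.

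Fix $b\in G(O)\nu(p)$. As in [Ba], assume that $-1$ is not a slope of $\mathrm{Ad}(b)$. Since $p\,\mathrm{Ad}(b)$ is integral, all slopes are then $>-1$. Equivalently,
$$p^m\,\mathrm{Ad}(b_m)\to0,\qquad b_m=b\,\sigma(b)\cdots\sigma^{m-1}(b).\tag{1}$$

**Displays** [BP]. For an $O$-algebra $D$, let $H(D)\subset G(W(D))$ be the preimage of $P(D)$. The divided Frobenius $\Phi:H(D)\to G(W(D))$ is the natural homomorphism that becomes $h\mapsto\nu(p)F(h)\nu(p)^{-1}$ after inverting $p$. It is given by this formula on $P(W(D))$, and by $V^{-1}$ on $N(VW(D))$. For $p$ nilpotent in $D$, consider the pairs
$$(U,g)\in G(W(D))\times G(W(D)[1/p]),\qquad g\,U\nu(p)=b\,F(g),$$
with the action $(U,g)\cdot h=(h^{-1}U\Phi(h),gh)$. The Bültel–Pappas functor $\mathcal M$ is the functor of isomorphism classes in the quotient stack by $H$. A point is *banal* if its $H$-torsor is trivial, that is, if it comes from a pair.

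**Shtukas** [SW, Lectures 23–25]. Throughout, $S=\mathrm{Spa}(R,R^+)$ is an affinoid perfectoid space of characteristic $p$, equipped with an untilt $S^\sharp=\mathrm{Spa}(R^\sharp,A)$ over $O$. Choose a pseudo-uniformizer $\varpi$ such that $\pi=\varpi^\sharp$ satisfies $\pi^p\mid p$ in $A$. We may always replace $\varpi$ by a $p$-power root. Put
$$\mathbb A=W(R^+),\qquad t=[\varpi],\qquad \mathcal Y=\mathrm{Spa}\,\mathbb A\setminus\{p=t=0\}.$$
Let $\varphi$ be the Frobenius of $\mathbb A$, and let $\xi$ generate $\ker(\mathbb A\to A)$. Then $\mathrm{Sht}(S)$ is the set of isomorphism classes of the following data:

- a $G$-torsor $\mathcal P$ on $\{t\ne0\}\subset\mathcal Y$;
- an isomorphism $\varphi_{\mathcal P}:\varphi^*\mathcal P\to\mathcal P$ away from $S^\sharp=\{\xi=0\}$, meromorphic there with relative position $\mu(\xi)$;
- a *framing*: a trivialization of $\mathcal P$ on $\{0<|t|\le|p|^r\}$, as a germ for $r\to\infty$, in which $\varphi_{\mathcal P}=b\varphi$.

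This is Scholze's integral local Shimura variety, attached to $(G,b,\mu^{-1})$ with the signs of [SW]. On untilts of characteristic zero it is, by definition, the diamond of the local Shimura variety $\mathrm{Sh}_K$ with $K=G(\mathbb Z_p)$.

Put $A_j=A/\pi^j$ and $\mathcal M^+(S)=\mathcal M(\mathrm{Spf}\,A)=\varprojlim_j\mathcal M(A_j)$.

**Theorem A.** *There is a natural injection $\psi:\mathcal M^+\to\mathrm{Sht}$ that identifies $\mathrm{Sht}$ with the analytic sheafification of $\mathcal M^+$. In particular, there is an isomorphism of analytic sheaves*
$$(\mathcal M_\eta)^\lozenge\cong \mathrm{Sh}_K^\lozenge\qquad\text{over }\mathrm{Spd}\,O[1/p].$$

Here $\mathcal M_\eta$ is the analytic sheafification of $(R^\sharp,A)\mapsto\varinjlim\mathcal M(\mathrm{Spf}\,A')$, where $A'$ runs over the open bounded $O$-subalgebras of $A$. For a perfectoid pair, $A$ itself is bounded. So the second assertion is the restriction of the first to characteristic zero.

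**Theorem B.** *For every $\overline{\mathbb F}_p$-point $x$ of the affine Deligne–Lusztig variety $X_\mu(b)$, the formal completion of $\mathrm{Sht}$ at $x$ is represented by $\mathrm{Spf}\,O[[y_1,\dots,y_\delta]]$.*

### Previous work and what is new

For $p\ge3$, the generic fibre statement and Theorem B are the two main theorems of Bartling [Ba, §1.1]. I know of no other proof of this comparison for general $G$. Ito [It] proved Theorem B for all $p$ and without the slope condition, using prismatic deformation theory. Representability is a separate question, which we do not treat. For that, see [BP], [BH], [PR2], and the work of Lee and Madapusi reported in [Ta, Remark 6.16].

Following Lau [La1], Bartling passes from $\mathbb A$ to $W(A)$ through $A_{\rm cris}$. His argument uses several categories of windows, prismatic and arc descent, Drinfeld's descent theorem, and a Tannakian theory of displays. It also uses approximation theorems of Bouthier–Česnavičius and an unpublished rigidity theorem of Bültel.

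The contribution here is a proof that needs none of these. Its main new step compares $\mathbb A$ with $W(A)$ directly (§3). Quasi-isogenies are then lifted using one inclusion of ideals (§5), and torsors are spread out by a matrix factorization (§6). The case $p=2$ and the integral comparison, neither of which is obtained in [Ba], need no extra argument.

Several ideas are borrowed. The iteration in §3 is in the tradition of the lifting lemmas of Zink and Lau [Zi, La2], and the one in §5 is Dwork's Frobenius trick. Lemma 5 is the square-zero case of the deformation theory of [BP, §3.5], and we reprove it. The plan of extending torsors locally on $S$ is Bartling's. The use of $\mathrm{GL}_n/G$ goes back to Colliot-Thélène and Sansuc.

### Results quoted

Besides basic facts on Witt vectors, perfectoid spaces and reductive groups, the proof of Theorem A uses the following.

**(Q1)** [BMS, §3, Lemma 3.12]. There is a homomorphism $\theta:\mathbb A\to W(A)$ with $\theta[x]=[x^\sharp]$ and $\theta\varphi=F\theta$. The induced map $\mathbb A\to W_r(A)$ is onto. Its kernel is generated by the nonzerodivisor $\xi_r=\xi\varphi^{-1}(\xi)\cdots\varphi^{1-r}(\xi)$.

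**(Q2)** Hensel's lemma [St, "Henselian pairs"]. If $(D,I)$ is henselian, then $D/I$-points of smooth affine $D$-schemes lift to $D$. A pair is henselian if $D$ is complete along an ideal containing $I$. Being henselian is stable under filtered colimits and depends only on $I$ as a non-unital ring.

**(Q3)** [Al, §9]. The quotient $\mathrm{GL}_n/G$ is affine.

**(Q4)** [SW, Lectures 19, 23, 25], [FS, Proposition VI.2.4]. The functor $\mathrm{Sht}$ is a v-sheaf, and the minuscule Schubert variety is the flag variety $G/P^-$. Thus $\varphi_{\mathcal P}$ determines a reduction of $\mathcal P|_{S^\sharp}$ to $P^-$. In any trivialization of $\mathcal P$ compatible with this reduction, $\mu(\xi)^{-1}\varphi_{\mathcal P}$ has no pole.

**(Q5)** Kedlaya [Ke, 2.7, 3.6, 3.8]; see also [SW, 14.2.6]. The space $\mathcal Y$ is sheafy. If $S=\mathrm{Spa}(\kappa,\kappa^+)$ for a field $\kappa$ and a valuation ring $\kappa^+$, then vector bundles on $\mathcal Y$ are free.

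The last statement concerns a single point and involves neither $G$ nor Frobenius. It is also an input in [Ba].

## 2. Notation

Put $\mathfrak a=(p,t)\subset\mathbb A$ and
$$\bar A=\mathbb A/\mathfrak a=R^+/\varpi=A/\pi,\qquad \mathbb W=W(A),\qquad I_r=V^r\mathbb W,\qquad d=\varphi(\xi).$$
The ring $\mathbb A$ is $\mathfrak a$-adically complete, and $\xi\in p\mathbb A^\times+t^p\mathbb A$. The ideal $\xi_r\mathbb A$ is closed, since it is the intersection of the open kernels of the maps $\mathbb A\to W_r(A_j)$.

Since $A$ is reduced, $\mathbb W$ has no $p$-torsion. An element of $\mathbb W$ is a unit if its image in $\bar A$ is. Reducing to $W(\bar A)$ therefore shows that $\theta(\xi)=V(v)$ for a unit $v$. Hence $\theta(d)=pv$. We also have
$$\varphi(\xi_{r+1})=d\,\xi_r,\qquad F(I_{r+1})=p\,I_r.\tag{2}$$

For an ideal $I\subset D$, write $G(I)=\ker(G(D)\to G(D/I))$, and similarly for $N$ and $P$.

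**Lemma 1.** *Let $e$ be a nonzerodivisor in the Jacobson radical of an $O$-algebra $D$, and let $I\subset D$ be an ideal.*

(a) *We have $G(eI)=N(eI)P(eI)$. Conjugation by $\mu(e)$ divides the first factor by $e$ and maps the second into itself. Hence it maps $G(eI)$ into $G(I)$.*

(b) *For $h\in G(D)$, we have $\mu(e)h\mu(e)^{-1}\in G(D)$ if and only if $h\bmod e$ lies in $P$.*

*Proof.* An element that lies in $P$ modulo $e$ lies in the open cell $N\times P$. Conjugation by $\mu(e)$ extends to an endomorphism of $P_D$. This gives (a) and one direction of (b).

For the other direction, diagonalize $\mu$ in $\mathrm{GL}_n$. The entries of $h$ of negative weight must be divisible by $e$, and the vanishing of these entries defines $P$ in $G$. ∎

The lemma applies equally to $\nu$.

## 3. From $\mathbb A$ to $W(A)$

Let $\mathcal H\subset G(\mathbb A)$ be the preimage of $P(A)$. Put
$$\mathcal X=G(\mathbb A)\nu(d),\qquad\mathcal X_W=G(\mathbb W)\nu(p).$$
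By Lemma 1(b), $\mathcal H$ acts on $\mathcal X$ by $X*k=k^{-1}X\varphi(k)$. Likewise $H(A)$ acts on $\mathcal X_W$ by $Y*h=h^{-1}YF(h)$. The map $\theta:\mathcal X\to\mathcal X_W$ is equivariant. Congruences in $\mathcal X$ and $\mathcal X_W$ refer to the first factor.

Let $\mathrm{pr}$ be the projection onto $\mathrm{Lie}\,N$ along $\mathrm{Lie}\,P$. Let $U$ be a point of $G$ over $\mathbb A$, $\mathbb W$ or $W(A_j)$. We call $U$, and also $U\nu(d)$ or $U\nu(p)$, *nilpotent of exponent $s$* if
$$(\mathrm{Ad}(U)\circ\mathrm{Frob}\circ\mathrm{pr})^s=0\quad\text{on }\mathfrak g\otimes\bar A.$$
This is the adjoint nilpotence of [BP]. For $X=U\nu(d)$ the operator is the reduction of $d\,\mathrm{Ad}(X)\varphi$. For $Y=U\nu(p)$ it is the reduction of $p\,\mathrm{Ad}(Y)F$. The operators of $X$ and $\theta(X)$ differ by a unit scalar, so they have the same exponents.

**Lemma 2.** *Let $X\in\mathcal X$ be nilpotent of exponent $s$, and put $T(z)=X\varphi(z)X^{-1}$. For $r\ge1$ and $m\ge0$,*
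$$T\,G(\xi_{r+1}\mathfrak a^m)\subset G(\xi_r\mathfrak a^m),\qquad T^{ms}\,G(\xi_{r+ms}\mathbb A)\subset G(\xi_r\mathfrak a^m).$$

*Proof.* The first inclusion follows from (2) and Lemma 1(a). Since $\xi_r\in\mathfrak a$, the map $z\mapsto(z-1)/\xi_r$ gives a group isomorphism
$$G(\xi_r\mathfrak a^m)/G(\xi_r\mathfrak a^{m+1})\cong\mathfrak g\otimes\mathfrak a^m/\mathfrak a^{m+1}.$$
Under these isomorphisms for $r+1$ and $r$, the map $T$ becomes $d\,\mathrm{Ad}(X)\varphi$. Indeed, write $X=U\nu(d)$ and use Lemma 1(a). On the factor $N$, both maps are $\mathrm{Ad}(U)\varphi$. On the factor $P$, both vanish because $d\in\mathfrak a$.

The matrix of $(d\,\mathrm{Ad}(X)\varphi)^s$ has entries in $\mathfrak a$. So $T^s$ maps $G(\xi_{r+s}\mathfrak a^m)$ into $G(\xi_r\mathfrak a^{m+1})$. Now iterate. ∎

In the same way, (2) and Lemma 1(a) give
$$Y\,F(G(I_{r+1}))\,Y^{-1}\subset G(I_r)\qquad(Y\in\mathcal X_W).\tag{3}$$

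Lemma 2 lets us trade precision in the $\xi_r$ for $\mathfrak a$-adic precision. We can lift from $\mathbb W$ modulo any $I_r$, and $\mathbb A$ is $\mathfrak a$-adically complete. This is enough for the comparison.

**Proposition 3.**

(a) *Let $X,X'\in\mathcal X$, with $X$ nilpotent. If $\theta(X)*h=\theta(X')$ with $h\in H(A)$, then there is $k\in\mathcal H$ with $\theta(k)=h$ and $X*k=X'$.*

(b) *For every nilpotent $Y\in\mathcal X_W$ there are $X\in\mathcal X$ and $h\in H(A)$ with $Y*h=\theta(X)$.*

*Proof.* Let $s$ be an exponent of nilpotence and put $r_m=m(s+1)$ for $m\ge1$. By (Q1) and (Q2), the maps $G(\mathbb A)\to G(\mathbb W/I_r)$ are onto.

(a) Let $\Lambda_r\subset\mathcal H$ be the set of lifts of $h\bmod I_r$. It is a closed coset of $G(\xi_r\mathbb A)$. Define $\Psi:\mathcal H\to G(\mathbb A)$ by $\Psi(k)=X\varphi(k)X'^{-1}$. The hypothesis and (3) give $\Psi(\Lambda_{r+1})\subset\Lambda_r$.

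Put $\Sigma_m=\Psi^{ms}(\Lambda_{r_m})\subset\Lambda_m$. Both $\Sigma_{m+1}$ and $\Psi(\Sigma_{m+1})$ lie in $\Sigma_m$. Since $\Psi(zk)=T(z)\Psi(k)$, Lemma 2 shows that all elements of $\Sigma_m$ are congruent modulo $\mathfrak a^m$.

Choose $k_m\in\Sigma_m$. Then $k_m$ and $\Psi(k_m)$ converge to the same element $k$. It lies in every $\Lambda_m$, so $\theta(k)=h$. Clearing denominators in $\Psi(k_m)X'=X\varphi(k_m)$ and passing to the limit gives $X*k=X'$.

(b) We construct $X_m\in\mathcal X$ and $Y_m\in\mathcal X_W$ with $\theta(X_m)\equiv Y_m\bmod I_{r_m}$. Start with $Y_1=Y$ and any such $X_1$.

Given $X_m$ and $Y_m$, lift $Y_m$ modulo $I_{r_{m+1}}$. The lift has the form $zX_m$ with $z\in G(\xi_{r_m}\mathbb A)$. With $T$ the operator of $X_m$, put
$$k_m=z\,T(z)\cdots T^{ms-1}(z)\in G(\xi_{m+1}\mathbb A),$$
$$X_{m+1}=(zX_m)*k_m=T^{ms}(z)\,X_m,\qquad Y_{m+1}=Y_m*\theta(k_m).$$
Then $\theta(X_{m+1})\equiv Y_{m+1}\bmod I_{r_{m+1}}$. By Lemma 2, $X_{m+1}\equiv X_m\bmod\xi_m\mathfrak a^m$. In particular $X_{m+1}$ still has exponent $s$.

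The $X_m$ converge to some $X$, with $X\equiv X_m\bmod\xi_m$. The product $h=\theta(k_1)\theta(k_2)\cdots$ converges $V$-adically. Applying (3) to its tail, we get
$$Y*h\equiv Y_m\equiv\theta(X_m)\equiv\theta(X)\pmod{I_m}$$
for every $m$. ∎

## 4. Framed displays

Put $L=W(\bar A)[1/p]$. If an ideal $\mathfrak b$ satisfies $\mathfrak b^2=p\mathfrak b=0$, then $pW(\mathfrak b)=0$. Hence $L=W(A_j)[1/p]$ for all $j$, and $L$ does not depend on $\varpi$. Since $p^c=V^cF^c$ in characteristic $p$,
$$\text{an element of }W(\bar A)\text{ killed by }p^c\text{ vanishes in }W(R^+/\varpi^{1/p^c}).\tag{4}$$

We will compare both moduli problems with the presheaf
$$\mathcal T(S)=\{(X,g)\in\mathcal X\times G(L): gX=bF(g)\}\,/\,\mathcal H,$$
where $k$ acts by $(X,g)\mapsto(X*k,gk)$. It does not depend on $\xi$ or $\varpi$.

**Lemma 4.** *If $U\in G(W(\bar A))$ and $g\in G(L)$ satisfy $gU\nu(p)=bF(g)$, then $U$ is nilpotent.*

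*Proof.* Work over the $p$-torsion-free ring $W(\bar A_{\rm red})$. There the matrix of $(p\,\mathrm{Ad}(U\nu(p))F)^m$ is
$$\mathrm{Ad}(g)^{-1}\,p^m\mathrm{Ad}(b_m)\,\mathrm{Ad}(F^mg).$$
The outer factors have bounded denominators. By (1), the product is divisible by $p$ for large $m$. So over $\bar A$, a power of our Frobenius-linear operator has a matrix with nilpotent entries. A higher power then vanishes. ∎

For $y=(y_1,\dots,y_\delta)$, write $[y]$ for the point $([y_1],\dots,[y_\delta])$ of $N$.

**Lemma 5.** *Let $j\ge1$ and $\mathfrak b=\pi^jA_{j+1}$, and put $H(\mathfrak b)=\ker(H(A_{j+1})\to H(A_j))$. Let $U\in G(W(A_{j+1}))$ be nilpotent. Then every element of $G(W(\mathfrak b))\,U$ equals $h^{-1}[y]\,U\,\Phi(h)$ for a unique pair $(h,y)\in H(\mathfrak b)\times\mathfrak b^\delta$.*

*Proof.* The ideal $W(\mathfrak b)$ has square zero and is killed by $F$. It is an $\bar A$-module, with $a\cdot(x_i)_i=(a^{p^i}x_i)_i$. The shift $\lambda(x_0,x_1,\dots)=(x_1,x_2,\dots)$ is Frobenius-linear and extends $V^{-1}$.

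The group $G(W(\mathfrak b))=\mathfrak g\otimes W(\mathfrak b)$ is the direct sum of $H(\mathfrak b)$ and $\{[y]:y\in\mathfrak b^\delta\}$. On this group, the operator $\tau=\mathrm{Ad}(U)\circ\lambda\circ\mathrm{pr}$ is nilpotent and kills every $[y]$. For $h\in H(\mathfrak b)$ we have $U\Phi(h)U^{-1}=\tau h$. In additive notation, therefore,
$$h^{-1}[y]\,U\Phi(h)U^{-1}=(1-\tau)([y]-h),$$
and $1-\tau$ is bijective. ∎

A faithfully flat étale $\bar A$-algebra lifts uniquely to a $\pi$-completely étale $A$-algebra. The lift is the ring of integral elements of an affinoid perfectoid étale cover of $S^\sharp$. We call the resulting covers of $S$ *integral étale covers*. They are stable under composition and base change.

**Proposition 6.** *The map $\mathcal T\to\mathcal M^+$ induced by $\theta$ is injective. It identifies $\mathcal M^+$ with the sheafification of $\mathcal T$ for integral étale covers.*

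*Proof.* *Local banality.* Truncating Witt vectors writes an $H$-torsor as the limit of a tower of smooth affine morphisms. The tower starts with the induced $P$-torsor, and in characteristic $p$ its later steps are torsors under vector bundles. So an $H$-torsor over $\bar A$ has a section once its $P$-torsor does, and sections lift from $A_j$ to $A_{j+1}$. In particular, every point of $\mathcal M^+(S)$ comes, after an integral étale cover, from a pair
$$(Y,g)\in\mathcal X_W\times G(L),\qquad gY=bF(g).\tag{5}$$

*Rigidity.* Objects of the quotient stack over $A_j$ have no nontrivial automorphisms. It suffices to check this for a banal object $(U,g)$. An automorphism $h$ satisfies $gh=g$, so it is trivial in $G(L)$. By (4), after replacing $\varpi$ by a root and reindexing, $h$ is trivial over $\bar A$. Lemma 4, the uniqueness in Lemma 5 and induction give $h=1$.

It follows that $\mathcal M^+$ is a sheaf for integral étale covers. It also follows that isomorphisms over the various $A_j$ are automatically compatible. So two pairs (5) give the same point of $\mathcal M^+(S)$ exactly when they lie in the same $H(A)$-orbit. By Lemma 4 and Proposition 3, the set of these orbits is $\mathcal T(S)$. ∎

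## 5. Lifting the framing

Let $B_0$, $B_\infty$ and $B_1$ be the rings of functions on the rational subsets
$$\{|p|\le|t|\},\qquad\{|t|\le|p|\},\qquad\{|t|=|p|\}$$
of $\mathcal Y$. Thus $B_\infty=C[1/p]$, where $C$ is the $p$-adic completion of $\mathbb A[t/p]=\mathbb A[Z]/(pZ-t)$. Frobenius acts on $C$, and $\xi$ and $d$ are units in $B_\infty$.

The surjection $\mathbb A\to W(\bar A)$ extends to $C$ by $t/p\mapsto0$, compatibly with Frobenius. Its kernel $J\subset C$ is closed, and $L=B_\infty/J[1/p]$. Since $C=\mathbb A+(t/p)C$, we have $J=VW(\varpi R^+)+(t/p)C$. Now $\varphi V=p$ and $\varphi(t/p)=p\,t^{p-2}(t/p)^2$. Therefore
$$\varphi(J)\subset pJ.\tag{6}$$

**Proposition 7.** *Let $X\in\mathcal X$ and $g\in G(L)$ satisfy $gX=bF(g)$. Then $g$ has a unique lift $\tilde g\in G(B_\infty)$ with $\tilde gX=b\varphi(\tilde g)$.*

*Proof.* Put $\beta(z)=b\varphi(z)b^{-1}$. We claim that for every $z\in G(J[1/p])$ and every $e\ge2$,
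$$\beta^m(z)\in G(p^eJ)\quad\text{for all large }m.\tag{7}$$
By (6) there is a constant $c$ such that $w=\varphi^m(z)$ lies in $G(p^{m-c}J)$ for large $m$. Then
$$\log w=\lim_{i\to\infty}p^{-i}(w^{p^i}-1)\in\mathfrak g\otimes p^{m-c}J.$$
Since $\beta^m(z)=\exp(\mathrm{Ad}(b_m)\log w)$, the claim follows from (1).

If $\tilde g$ and $\tilde g'$ are two solutions, then $\beta$ fixes $\tilde g'\tilde g^{-1}$. So uniqueness follows from (7).

For existence, we first find any lift of $g$. By (6), the ideal $\varinjlim_\varphi J[1/p]$ of $\varinjlim_\varphi B_\infty$ equals $\varinjlim_\varphi pJ$. It is henselian by (Q2), because $C$ is $p$-adically complete. Hence $F^m(g)$ lifts to $G(B_\infty)$ for some $m$. Applying the equation $g=bF(g)X^{-1}$ repeatedly, we obtain a lift $g_0$ of $g$.

Put $g_{m+1}=b\varphi(g_m)X^{-1}$. All the $g_m$ lift $g$, and $g_{m+1}g_m^{-1}=\beta^m(g_1g_0^{-1})$. By (7), they converge to a solution $\tilde g$. Since $J$ is closed, $\tilde g\in G(p^2J)\,g_m$ for large $m$. So $\tilde g$ lifts $g$. ∎

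*Remark.* The rate in (6) cannot be improved, since $\varphi^m(V^mt)=p^mt$. This is why we pass to the Lie algebra and use the slope condition. The same example, with $t=[p^\flat]$, shows that the faster decay asserted for $\ker(A_{\rm cris}\to W(A/p))$ in [Ba, §8.2] does not hold. Proposition 7 replaces that step.

## 6. Framed shtukas

The sequence $(p,t)$ is regular, so the $\mathfrak a$-adic graded ring of $\mathbb A$ is a polynomial ring $\bar A[\mathsf p,\mathsf t]$. Extend the filtration to $\mathbb A[1/pt]$, giving $p^{-1}$ and $t^{-1}$ degree $-1$. The rings $B_0$, $B_\infty$, $B_1$ are the completions of $\mathbb A[1/t]$, $\mathbb A[1/p]$, $\mathbb A[1/pt]$. Their graded rings are
$$\bar A[\mathsf p,\mathsf t^{\pm1}],\qquad\bar A[\mathsf p^{\pm1},\mathsf t],\qquad\bar A[\mathsf p^{\pm1},\mathsf t^{\pm1}].$$
So $\mathbb A$, $B_0$ and $B_\infty$ embed in $B_1$. Subtracting leading terms repeatedly gives
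$$B_0\cap B_\infty=\mathbb A,\qquad \mathrm{Fil}^mB_1=\mathrm{Fil}^mB_0+\mathrm{Fil}^mB_\infty\quad(m\ge0).\tag{8}$$
The second equality holds because a monomial of degree $\ge0$ cannot have two negative exponents. The first says that $\mathcal O(\mathcal Y)=\mathbb A$.

**Lemma 8.** *Every vector bundle of rank $n$ on $\mathcal Y$ becomes free after passing to a rational cover of $S$.*

*Proof.* The bundle consists of finite projective modules $M_0$ over $B_0$ and $M_\infty$ over $B_\infty$, glued over $B_1$. Let $x\in S$ have completed residue field $(\kappa,\kappa^+)$. Write $B_*(x)$ for the three rings formed over $\mathrm{Spa}(\kappa,\kappa^+)$.

As $S'$ runs over the rational neighbourhoods of $x$, we have $\kappa^+/\varpi=\varinjlim\mathcal O^+(S')/\varpi$. The description of the graded rings then gives
$$B_*(x)/\mathrm{Fil}^m=\varinjlim B_*(S')/\mathrm{Fil}^m.$$
So elements at $x$ can be approximated on a neighbourhood, and an element that is small at $x$ is small on a neighbourhood.

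By (Q5), the two modules have bases at $x$ with transition matrix $1$. View each basis as an isomorphism from a free module. Approximate it and its inverse on a neighbourhood $S'$. After shrinking $S'$, both composites are close to the identity, so the approximations are bases. We may also arrange that their transition matrix is $1+a$ with $a\in M_n(\mathrm{Fil}^1B_1(S'))$.

We finish with Cartan's factorization argument. If $a$ has entries in $\mathrm{Fil}^m$ with $m\ge1$, write $a=a_\infty+a_0$ using (8). Then
$$(1+a_\infty)^{-1}(1+a)(1+a_0)^{-1}\equiv1\pmod{\mathrm{Fil}^{2m}}.$$
Iterating gives convergent changes of basis after which the transition matrix is $1$. ∎

Let $(X,g)$ represent an element of $\mathcal T(S)$, and write $X=U\nu(d)$. We attach to it the trivial torsor with
$$\text{Frobenius }\ \mu(\xi)U\qquad\text{and framing }\ \tilde g\,\mu(\xi)^{-1}.\tag{9}$$
The framing condition is exactly the equation of Proposition 7. Acting by $k\in\mathcal H$ changes the trivialization by $\mu(\xi)k\mu(\xi)^{-1}\in G(\mathbb A)$. Multiplying $\xi$ by a unit also changes only the trivialization. The uniqueness of $\tilde g$ gives independence of $\varpi$. So (9) defines a natural map $\mathcal T\to\mathrm{Sht}$.

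**Proposition 9.** *This map is injective. Every element of $\mathrm{Sht}(S)$ lies in its image after a rational cover followed by an integral étale cover.*

*Proof.* *Injectivity.* Let $c$ be an isomorphism from the shtuka of $(X',g')$ to that of $(X,g)$. After replacing $\varpi$ by a root, we have
$$\tilde g'\mu(\xi)^{-1}=\tilde g\,\mu(\xi)^{-1}c\quad\text{on }\{0<|t|\le|p|\}.$$
So $c\in G(B_0)\cap G(B_\infty)=G(\mathbb A)$. Compatibility with Frobenius gives
$$k:=\mu(\xi)^{-1}c\,\mu(\xi)=U\varphi(c)U'^{-1}\in G(\mathbb A).$$
By Lemma 1(b), $k\in\mathcal H$. The two displayed equations give $(X',g')=(X*k,gk)$.

*Local surjectivity.* Given a shtuka, choose $\varpi$ so that its framing is defined on $\{0<|t|\le|p|\}$. Use the framing to glue $\mathcal P$ to the trivial torsor on $\{|t|\le|p|\}$. This gives a $G$-torsor on $\mathcal Y$.

By Lemma 8, after a rational cover its associated vector bundle is free. The torsor is then the pullback of $\mathrm{GL}_n\to\mathrm{GL}_n/G$ along a map $\mathcal Y\to\mathrm{GL}_n/G$. By (Q3) and (8), this map factors through $\mathrm{Spec}\,\mathbb A$. So the torsor comes from a torsor $\mathcal Q$ over $\mathbb A$.

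The reduction in (Q4) is an $S^\sharp$-point of the projective $A$-scheme $\mathcal Q_A/P^-$. After a further rational cover, we can divide its homogeneous coordinates by one of largest absolute value. It then becomes an $A$-point. The resulting $P^-$-torsor over $A$ has a section after an integral étale cover. By (Q2), this section lifts to a trivialization of $\mathcal Q$.

In this trivialization the framing is an element $f\in G(B_\infty)$. Put $U=\mu(\xi)^{-1}\varphi_{\mathcal P}$. By (Q4), $U\in G(B_0)$. The framing condition gives
$$U=\mu(\xi)^{-1}f^{-1}b\varphi(f)\in G(B_\infty).$$
Hence $U\in G(\mathbb A)$. Put $X=U\nu(d)$, and let $g\in G(L)$ be the image of $f\mu(\xi)$. Then $f\mu(\xi)$ solves the equation of Proposition 7, so it equals $\tilde g$. The shtuka is therefore given by (9). ∎

**Proof of Theorem A.** The v-sheaf $\mathrm{Sht}$ satisfies descent for integral étale covers. By Proposition 6, the injection $\mathcal T\to\mathrm{Sht}$ therefore extends to an injection $\psi:\mathcal M^+\to\mathrm{Sht}$. Its image consists of the shtukas that come from $\mathcal T$ after an integral étale cover. By Proposition 9, $\psi$ is locally surjective for the analytic topology. ∎

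## 7. Proof of Theorem B

We first recall the objects in the statement. On perfect rings, $(U,g)\mapsto g\mu(p)^{-1}$ identifies $\mathcal M$ with the perfect scheme $X_\mu(b)$ [Zh, BP]. The formal completion at $x$ is the subsheaf of $\mathrm{Sht}$ on which the specialization map has constant value $x$. The specialization of a geometric point is computed by extending its framed shtuka over $\mathbb A$ and reducing to the residue field of $R^+$ [Gl], [PR1, §3.3].

For $z\in\mathcal M^+(S)$, formula (9) shows that the specialization map of $\psi(z)$ is the composite
$$|S|\twoheadrightarrow\mathrm{Spec}\,\bar A_{\rm red}\xrightarrow{\ z\ }X_\mu(b).$$
So $\psi(z)$ lies in the completion exactly when $z$ restricts to $x$ over $\bar A_{\rm red}$.

After $\sigma$-conjugating $b$, we may assume that $x=(u,1)$ and $b=u\nu(p)$. The $S$-points of $\mathrm{Spd}\,O[[y_1,\dots,y_\delta]]$ over the given untilt are the tuples $y\in(A^{\circ\circ})^\delta$ of topologically nilpotent elements. By Theorem A, it suffices to show that
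$$y\longmapsto([y]u,1)$$
is a bijection from $(A^{\circ\circ})^\delta$ onto the set of $z$ that restrict to $x$ over $\bar A_{\rm red}$.

*Step 1: such a point $z$ restricts to $x$ over $\bar A$, for a suitable $\varpi$.* Its $P$-torsor is trivial over $\bar A_{\rm red}$, hence over $\bar A$. So $z$ is given by a pair $(U,g)$, and the image of $g$ over $\bar A_{\rm red}$ lies in $H(\bar A_{\rm red})$.

Put $D=\varinjlim_c W(R^+/\varpi^{1/p^c})$. By (4), this ring has no $p$-torsion. Also $D[1/p]=L$ and $D/p=\bar A_{\rm red}$. Hence an element of $L$ lies in $D$ as soon as its image in $W(\bar A_{\rm red})[1/p]$ is integral. So $g\in G(D)$, and $g\bmod p$ lies in $P$.

After replacing $\varpi$ by a root, $g$ comes from $H(\bar A)$. Over $\bar A$ we may then assume that $g=1$. Now $U=u$ in $G(L)$. By (4), after taking a further root, $U=u$ over $\bar A$.

*Step 2: lifting.* We claim that each point of $\mathcal M(A_j)$ restricting to $x$ over $\bar A$ equals $([y]u,1)$ for a unique $y\in(\pi A_j)^\delta$. This is clear for $j=1$.

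Assume it for $j$, lift $y$ to $A_{j+1}$, and put $\mathfrak b=\pi^jA_{j+1}$. By the proof of Proposition 6, the lifts of $([y]u,1)$ to $A_{j+1}$ are the $H(\mathfrak b)$-orbits in $G(W(\mathfrak b))\,[y]u$. By Lemma 5, each orbit contains $[y'][y]u$ for a unique $y'\in\mathfrak b^\delta$. Since $y_iy_i'=0$, this element equals $[y+y']u$. This proves the claim.

Taking the limit over $j$ and then the union over the roots of $\varpi$ gives the required bijection. ∎
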